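\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{result}{Result}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Work fluctuations for a Brownian particle in an anharmonic trap: universality and its breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large deviations of the work that the random force
injects into an underdamped Brownian particle in an anharmonic
potential, in any dimension and for initial conditions that may be
correlated and non-Gaussian. Under explicit hypotheses, we prove that
the potential and the initial conditions matter only through the tail
of the distribution of the initial energy. An exponential tail gives
the rate function known for free and harmonically confined particles,
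linear branches included. A stretched-exponential tail gives a
different law: probabilities decay more slowly than exponentially in
the observation time $\tau$, the rate function is not convex, and a
first-order dynamical phase transition occurs on an intermediate
scale. We compute the rate functions on both scales exactly. They
apply to Gaussian initial conditions when the potential grows as
$|x|^\alpha$ with $\alpha>2$, and the large deviations of the power
then have speed $\tau^{4/(\alpha+2)}$. An arbitrarily weak quartic
term therefore destroys the harmonic result. We also prove that the
singular branches are realised by a big jump of the initial energy,
whose size we find.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Large deviation theory measures how unlikely it is that an observable
accumulated over a long time stays far from its typical value
\cite{dembo,touchette}. For an observable $W_\tau$ collected during a
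time $\tau$, one usually finds
$P(W_\tau/\tau\approx w)\approx e^{-\tau I(w)}$. The rate function
$I(w)$ is a thermodynamic potential for trajectories, and its
singularities are read as dynamical phase transitions \cite{jack}.

Such transitions often have a localised origin. A boundary term, such
as the energy stored at one end of the trajectory, can become
extensive and produce linear branches in $I(w)$
\cite{vanzon,visco,semeraro}. A single large contribution can even
change the power of $\tau$ in the exponent. This is the big-jump
mechanism of sums of stretched-exponential variables
\cite{nagaev,vezzani}. It is responsible for anomalous scalings and
first-order transitions in driven run-and-tumble motion
\cite{gradenigo} and in time integrals of high powers of Gaussian
processes \cite{nickelsen,smith,valov}.

The work injected by the random force into an underdamped Brownian
particle is a basic example of the first effect. Farago \cite{farago02}
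computed its rate function for a free particle and found a linear tail
in the stationary state. He also argued, by path integrals, that a
potential leaves the rate function unchanged if the initial energy is
bounded or the process is stationary \cite{farago02,farago04}. Lee,
Kwon and Park \cite{lee} showed that a free particle acquires a second
linear tail if it is prepared at more than four times the bath
temperature. Carollo, Semeraro, Gonnella and Zamparo \cite{carollo}
solved the one-dimensional harmonic trap with uncorrelated Gaussian
initial conditions, using a theory of quadratic functionals of
Gauss--Markov chains \cite{zamparo}. They obtained zero, one or two
linear tails and gave numerical evidence for big jumps in the initial
values. They left open the role of initial correlations and the fate
of the singularities in an anharmonic potential. For related
observables, complete results exist for harmonic networks \cite{jaksic},
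local ones for anharmonic chains \cite{reybellet}, and numerical ones
for a quartic trap between two baths \cite{fogedby}. Recently, Ge
\cite{ge} proved a full large deviation principle, linear tails
included, for the entropy production of nonlinear diffusions. That
theorem requires non-degenerate noise and a stationary or fixed
initial state, so it does not cover the present problem.

In this paper we solve the problem for wide classes of potentials and
initial distributions, in any dimension. The answer is decided by the
tail of the initial energy $H_0$. If $\log P(H_0>E)\sim-E/M$, we prove
that the rate function has the form found in
Refs.~\cite{lee,carollo}, with $M$ as the only trace of the potential
and of the initial conditions. This contains the main result of
Ref.~\cite{carollo}, and it proves Farago's prediction for every
smooth potential whose partition function is finite at all
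temperatures. If $\log P(H_0>E)\sim-bE^\kappa$ with $\kappa<1$, that
form fails, and we compute the two anomalous rate functions that
replace it. The second case includes the Gaussian initial conditions
of Ref.~\cite{carollo} as soon as a quartic term is added to the trap.
In both cases we prove the big-jump mechanism and find the size of the
jump.

Section~\ref{sec:model} defines the model, lists the hypotheses and
presents the tools. Section~\ref{sec:ld} derives the joint large
deviations of the initial energy and the work, and from them the rate
functions. Section~\ref{sec:traj} characterises the trajectories that
realise a fluctuation and shows by two examples why hypotheses are
needed. Section~\ref{sec:concl} contains conclusions and open
problems.

\section{Model and methods}
\label{sec:model}

\subsection{The model and the hypotheses}
\label{sec:def}

The position $x_t\in\R^d$ and the velocity $v_t\in\R^d$ of a particle
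of unit mass obey
\begin{equation}
dx_t=v_t\,dt,\qquad
dv_t=-\gamma v_t\,dt-\nabla V(x_t)\,dt+\sqrt{2D}\,dB_t ,
\label{eq:eom}
\end{equation}
where $\gamma,D>0$ and $B_t$ is a standard Brownian motion in $\R^d$.
The potential $V$ is twice continuously differentiable and bounded
below, and we shift it so that $V\ge0$. Since $d$ is arbitrary,
Eq.~\eqref{eq:eom} also describes interacting particles in a common
bath. The initial state $z_0=(x_0,v_0)$ is independent of the noise.
We write
\[
z=(x,v),\qquad H(z)=\tfrac12|v|^2+V(x),\qquad H_t=H(z_t),\qquad
T=\frac D\gamma,\qquad p=dD .
\]
Here $T$ is the bath temperature and $p$ is the mean injected power.

The injected work is the Stratonovich integral
\begin{equation}
W_\tau=\sqrt{2D}\int_0^\tau v_t\circ dB_t=H_\tau-H_0+Q_\tau,
\qquad Q_\tau=\gamma\int_0^\tau|v_t|^2dt ,
\label{eq:work}
\end{equation}
where $Q_\tau$ is the dissipated energy. The centred work
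\begin{equation}
X_\tau=W_\tau-p\tau=H_\tau-H_0+Q_\tau-p\tau
\label{eq:X}
\end{equation}
equals the It\^o integral $\sqrt{2D}\int_0^\tau v_t\cdot dB_t$, whose
quadratic variation is $2TQ_\tau$.

We describe the initial conditions by the tail of the energy,
\begin{equation}
\lim_{E\uparrow\infty}E^{-\kappa}\log P(H_0>E)=-b .
\label{eq:tail}
\end{equation}
The tail is \emph{exponential} if $\kappa=1$ and $0<b\le\infty$, and
we then set $M=1/b$. The value $M=0$ covers all lighter tails, in
particular fixed initial values. The tail is \emph{stretched
exponential} if $0<\kappa<1$ and $0<b<\infty$.

Besides Eq.~\eqref{eq:tail}, we assume \emph{one} of the following two
conditions.
\begin{itemize}
\item[(C1)] The initial position satisfies
$R^{-1}\log P(|x_0|>R)\to-\infty$ as $R\uparrow\infty$. The potential
is bounded, or there are constants $c_1,c_2>0$ such that
\begin{equation}
x\cdot\nabla V(x)\ge c_1V(x)-c_2\qquad\text{for all }x .
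\label{eq:virial}
\end{equation}
\item[(C2)] The integral $\int e^{-V(x)/\theta}dx$ is finite for all
$\theta>0$. Either $M=0$, or $z_0$ has the Gibbs density proportional
to $e^{-H/M}$ with $0<M<\infty$.
\end{itemize}
Condition (C1) leaves the initial distribution almost free. Its first
part holds for every Gaussian distribution, and it holds automatically
if $\kappa=1$ and $V(x)/|x|\to\infty$. Inequality~\eqref{eq:virial}
holds for all convex potentials, since
$x\cdot\nabla V(x)\ge V(x)-V(0)$. It also holds for all polynomials in
one variable that are bounded below, multiple wells included.

Condition (C2) leaves the potential almost free. It describes a sudden
change of temperature from $M$ to $T$, and $M=T$ is the stationary
process. The Gibbs density does satisfy Eq.~\eqref{eq:tail} with
$\kappa=1$ and $b=1/M$: the lower bound on the tail comes from the
kinetic energy, and the upper bound from $\E e^{b'H_0}<\infty$ for
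$b'<1/M$.

\subsection{Outline of the analytical approach}
\label{sec:tools}

Random vectors $Y_\tau$ satisfy a large deviation principle (LDP) with
speed $r=r(\tau)\to\infty$ and lower semicontinuous rate function $K$
if
\[
\limsup_{\tau\uparrow\infty}\frac1r\log P(Y_\tau\in\mathcal F)\le-\inf_{\mathcal F}K,
\qquad
\liminf_{\tau\uparrow\infty}\frac1r\log P(Y_\tau\in\mathcal G)\ge-\inf_{\mathcal G}K
\]
for all closed sets $\mathcal F$ and open sets $\mathcal G$. We use the
following standard criterion \cite[Theorem 4.1.11, Lemma 1.2.18 and
Theorem 4.2.1]{dembo}. Suppose that, for every $\xi$, the upper and
lower limits of $r^{-1}\log P(|Y_\tau-\xi|<\delta)$ both tend to
$-K(\xi)$ as $\delta\downarrow0$. Suppose also exponential tightness,
that is, $\limsup_\tau r^{-1}\log P(|Y_\tau|>R)\to-\infty$ as
$R\uparrow\infty$. Then the LDP holds and $K$ has compact level sets.
Moreover, each component of $Y_\tau$ satisfies an LDP whose rate
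function is the minimum of $K$ over the other components.

Our main tool is a change of the friction coefficient. For real $s$,
let $P_z^s$ and $\E_z^s$ refer to the solution of Eq.~\eqref{eq:eom}
started at $z$, with $\gamma$ replaced by $s\gamma$ and $D$ unchanged.
We write $P_z=P_z^1$. The functionals $Q_\tau$ and $X_\tau$ keep the
expressions in terms of the path given in Eqs.~\eqref{eq:work} and
\eqref{eq:X}, with the original $\gamma$. No solution explodes: the
drift of $H_t$ is $p-s\gamma|v_t|^2\le p+2|s|\gamma H_t$, and a bounded
energy implies a bounded displacement in finite time. Girsanov's
theorem, applied up to the exit from a ball whose radius is then sent
to infinity, shows that the laws on $[0,\tau]$ are equivalent, with
\begin{equation}
\frac{dP_z^s}{dP_z}=Z_\tau^s=
\exp\left[\frac{1-s}{2T}X_\tau-\frac{(1-s)^2}{4T}Q_\tau\right].
\label{eq:girsanov}
\end{equation}
For $\mu<1/4T$ and $s=\sqrt{1-4T\mu}$, this can be rewritten as
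\[
\E_z\,e^{\mu W_\tau}=e^{d\gamma(1-s)\tau/2}\,
\E_z^s\,e^{(1-s)^2(H_0-H_\tau)/4T}.
\]
The idea of mapping the generating function to an effective dynamics
is due to Farago \cite{farago02,farago04}, and for $d=1$ the prefactor
gives the scaled cumulant generating function of Ref.~\cite{carollo}.
The generating function does not settle our problem, however. The
G\"artner--Ellis theorem gives no lower bound on a linear branch, and
a Legendre transform cannot return a non-convex function. We shall
therefore use Eq.~\eqref{eq:girsanov} to estimate probabilities
directly, at a given initial energy.

The second tool is time reversal. Let $\bar z=(x,-v)$. For measurable
$f_1,f_2\ge0$,
\begin{equation}
\int f_1(z)\,\E_z^s f_2(z_t)\,dz=
e^{d\gamma st}\int f_2(\bar z)\,\E_z^{-s}f_1(\bar z_t)\,dz .
\label{eq:dual}
\end{equation}
Indeed, for a fixed noise path the map $z\mapsto z_t$ is a
diffeomorphism between open sets, with Jacobian $e^{-d\gamma st}$ by
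Liouville's formula. The reversed path $u\mapsto\bar z_{t-u}$ solves
the equation with friction $-s\gamma$ driven by the Brownian motion
$B_t-B_{t-u}$. Since neither equation explodes, both open sets almost
surely have full Lebesgue measure, and a change of variables gives
Eq.~\eqref{eq:dual}. From Eq.~\eqref{eq:girsanov} we also have
$dP_z^s/dP_z^{-s}=e^{-s(H_t-H_0-pt)/T}$ on $[0,t]$. As $p/T=d\gamma$,
the choice $f_1=e^{-sH/T}$ recovers the familiar fact that the measure
$e^{-sH/T}dz$ is invariant under $P^s$.

\section{Joint large deviations and rate functions}
\label{sec:ld}

Subsection~\ref{sec:upper} introduces the scales of the problem and a
bound valid at all times. Subsection~\ref{sec:relax} shows that a large
initial energy can be dissipated, and it is the only place where (C1)
and (C2) are used. Subsection~\ref{sec:joint} combines the two steps.
The resulting formulas, which can be read without the proofs, are in
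Subsections~\ref{sec:rate} and \ref{sec:gauss}.

\subsection{Scales and a finite-time bound}
\label{sec:upper}

Define
\[
g(u,q)=\begin{cases}
u^2/(4Tq)&\text{if }q>0,\\
0&\text{if }q\le0\text{ and }u=0,\\
+\infty&\text{if }q\le0\text{ and }u\ne0 .
\end{cases}
\]
This function is lower semicontinuous and non-increasing in $q$. For
an initial state $z$, put $L=H(z)+p\tau$. We claim that, for every
potential, every $\tau>0$, every $u\ne0$ and every $0\le E<L$,
\begin{equation}
P_z\big(X_\tau/u\ge1,\ H_\tau\ge E\big)\le e^{-g(u,\,L-E+u)} .
\label{eq:upper}
\end{equation}
The event $X_\tau/u\ge1$ is a right tail for $u>0$ and a left tail for
$u<0$. We take $E=0$, which imposes no constraint, everywhere except
in Section~\ref{sec:traj}.

The proof is an exponential martingale argument of the kind used for
self-normalised processes \cite{delapena}. Let $L'=L-E>0$. If
$H_\tau\ge E$, then $Q_\tau\le X_\tau+L'$ by Eq.~\eqref{eq:X}. Hence,
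whenever $1-s^2$ has the sign of $u$, on the event in
Eq.~\eqref{eq:upper} we have
\[
4T\log Z_\tau^s\ge(1-s^2)X_\tau-(1-s)^2L'\ge(1-s^2)u-(1-s)^2L' .
\]
If $L'+u>0$, the choice $s=L'/(L'+u)$ has the required sign and makes
the last expression equal to $u^2/(L'+u)$. If $L'+u\le0$, that
expression diverges as $s\uparrow\infty$. Since $\E_zZ_\tau^s=1$,
Markov's inequality proves Eq.~\eqref{eq:upper}.

We now look at fluctuations $X_\tau\approx ya$ accompanied by an
initial energy $H_0\approx h\ell$, where the scales $a$ and $\ell$ are
powers of $\tau$. By Eq.~\eqref{eq:tail}, the initial energy has a cost
of order $\ell^\kappa$, while the exponent in Eq.~\eqref{eq:upper} is
of order $a^2/\ell$. The two are balanced in the following three
scalings.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccccc}
\hline
 & tail & $a$ & $\ell$ & speed $r$ & $q(h,y)$\\
\hline
(S1) & $\kappa=1$ & $\tau$ & $\tau$ & $\tau$ & $h+p+y$\\
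(S2) & $\kappa<1$ & $\tau$ & $\tau^{2/(1+\kappa)}$ & $\tau^{2\kappa/(1+\kappa)}$ & $h$\\
(S3) & $\kappa<1$ & $\tau^{(1+\kappa)/2}$ & $\tau$ & $\tau^\kappa$ & $h+p$\\
\hline
\end{tabular}
\end{center}
In all three cases, for $\tau\ge1$,
\begin{equation}
r=\ell^\kappa=\frac{a^2}{\ell}\le\tau\le\ell,\qquad a\le\ell,\qquad
q(h,y)=\lim_{\tau\uparrow\infty}\frac{h\ell+p\tau+ya}{\ell}.
\label{eq:scales}
\end{equation}
We treat them together, with the convention that $bh^\kappa=0$ at
$h=0$ even if $b=\infty$.

\subsection{Relaxation of the initial energy}
\label{sec:relax}

The bound~\eqref{eq:upper} with $E=0$ can be sharp only if the final
energy is negligible. The property we need is the following.

\medskip\noindent
\emph{Fix a scaling, $\delta>0$, and $h\ge0$ with $bh^\kappa<\infty$.
Let $s_\tau\to s\in(0,\infty)$, with $s_\tau=s$ in scaling (S1). For
large $\tau$ there are sets $S_\tau$, contained in the energy shell
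$\{h\ell\le H\le(h+\delta)\ell\}$, such that}
\begin{equation}
P(z_0\in S_\tau)\ge e^{-r[bh^\kappa+C\delta+o(1)]},\qquad
\inf_{z\in S_\tau}P_z^{s_\tau}(H_\tau\le\delta\ell)\ge e^{-o(r)},
\label{eq:relax}
\end{equation}
\emph{where $C$ does not depend on $\delta$.}

\paragraph{Proof under (C1).}
Let $s>0$. Under $P_z^s$, It\^o's formula gives
$H_t+sQ_t=H(z)+pt+N_t$, where $N_t$ is a local martingale with
quadratic variation $2TQ_t$. Stopping and using $H\ge0$, we get
$\E_z^sQ_\tau\le L/s$. Thus $N_t$ is a martingale and
\begin{equation}
\E_z^sH_t+s\,\E_z^sQ_t=H(z)+pt .
\label{eq:balance}
\end{equation}
We first show that
\begin{equation}
\int_0^\tau\E_z^sH_t\,dt\le C_0\big(L+|x|^2\big),
\label{eq:intH}
\end{equation}
with $C_0$ independent of $z$ and $\tau$, and uniform for $s$ in
compact subsets of $(0,\infty)$. The kinetic part of the integral is
$\E_z^sQ_\tau/2\gamma\le L/(2\gamma s)$. Since $\tau\le L/p$, this
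settles the case of bounded $V$.

Under Eq.~\eqref{eq:virial} we use
$\Phi(z)=x\cdot v+\frac12s\gamma|x|^2$, a usual ingredient of Lyapunov
functions for Langevin dynamics \cite{mattingly}. It satisfies
\[
-\frac{H(z)}{s\gamma}\le\Phi(z)\le\frac{H(z)}{s\gamma}+s\gamma|x|^2,
\]
and its drift is $|v|^2-x\cdot\nabla V$. Its martingale part is square
integrable, because $|x_t|\le|x|+\sqrt{tQ_t/\gamma}$. Together with
Eq.~\eqref{eq:balance}, this gives
\[
\E_z^s\int_0^\tau x_t\cdot\nabla V(x_t)\,dt
=\Phi(z)-\E_z^s\Phi(z_\tau)+\frac{\E_z^sQ_\tau}{\gamma}
\le\frac{2L}{s\gamma}+s\gamma|x|^2 .
\]
Inequality~\eqref{eq:virial} now yields Eq.~\eqref{eq:intH}.

Equation~\eqref{eq:balance} also implies
$\E_z^sH_\tau\le\E_z^sH_t+p(\tau-t)$ for $t\le\tau$. Averaging over
$t\in[(1-\epsilon)\tau,\tau]$, we find
\begin{equation}
\E_z^sH_\tau\le\frac{C_0(L+|x|^2)}{\epsilon\tau}+p\epsilon\tau
\qquad\text{for all }0<\epsilon\le1 .
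\label{eq:EH}
\end{equation}
By (C1), there is a radius $R_\tau=o(\tau)$ such that
$\tau^{-1}\log P(|x_0|>R_\tau)\to-\infty$. Let $S_\tau$ be the part of
the shell where $|x|\le R_\tau$. By Eq.~\eqref{eq:tail}, the shell has
probability $e^{-r[bh^\kappa+o(1)]}$. The same is true of $S_\tau$,
because $r\le\tau$. On $S_\tau$ we have $L=O(\ell)$ and
$|x|^2=o(\tau\ell)$. Since $\epsilon$ is arbitrary,
Eq.~\eqref{eq:EH} shows that $\E_z^{s_\tau}H_\tau=o(\ell)$ uniformly on
$S_\tau$. By Markov's inequality, the infimum in Eq.~\eqref{eq:relax}
tends to one.

\paragraph{Proof under (C2).}
Here the scaling is (S1) and $s$ is fixed. Consider first $h=0$. For
each $z$, the law of $z_1$ under $P_z^s$ has a density. Indeed, by
Girsanov's theorem it is absolutely continuous with respect to the
corresponding law for $V=0$, which is a non-degenerate Gaussian. Apart
from an arbitrarily small mass, it is therefore bounded by a multiple
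of the finite invariant measure $e^{-sH/T}dz$. It follows that
$P_z^s(H_\tau\le\delta\tau)\to1$ for each $z$. Let $S_\tau$ be the part
of the shell where this probability is at least $1/2$. Then
$P(z_0\in S_\tau)\to1$ by dominated convergence.

Now let $h>0$, so that $M>0$ and the initial density is Gibbsian. The
potential may have deep wells at all energies, and a given initial
state need not relax. We show by a volume argument that enough states
do. Let $\Omega(E)$ be the volume of $\{H\le E\}$. Since
$\Omega(E)\le e^{E/\theta}\int e^{-H/\theta}dz$ for all $\theta$, we
have $\Omega(E)=e^{o(E)}$. Fix $E_0>V(0)$ and put $A=\{H\le E_0\}$. Let
$\rho_t$ be the law of $H_t$ for the process with \emph{negative}
friction $-s\gamma$, started uniformly in $A$. By
Eq.~\eqref{eq:dual}, for every interval $J$,
\begin{equation}
\int_{H(z)\in J}P_z^s(z_t\in A)\,dz=e^{d\gamma st}\,\Omega(E_0)\,\rho_t(J).
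\label{eq:rho}
\end{equation}
In particular, $\rho_t([0,E])\le e^{-d\gamma st}\Omega(E)/\Omega(E_0)$.
Hence there is a time $t_*=o(\tau)$ with
$\rho_{t_*}([0,(h+\delta)\tau])\le1/2$.

From now on $J=[h\tau,(h+\delta)\tau]$. Let $\chi$ be a smooth
non-decreasing function equal to $0$ below $h$ and to $1$ above
$h+\delta$. With friction $-s\gamma$, the drift of $\chi(H/\tau)$ is
\[
\chi'(H/\tau)\,\frac{p+s\gamma|v|^2}{\tau}+\chi''(H/\tau)\,\frac{D|v|^2}{\tau^2}.
\]
It vanishes for $H\notin J$ and is bounded by a constant $C_1$
independent of $\tau\ge1$. The martingale part has a bounded
integrand. For large $\tau$, the mean of $\chi(H_t/\tau)$ is $0$ at
$t=0$ and at least $1/2$ at $t=t_*$. Therefore
$1/2\le C_1\int_0^{t_*}\rho_t(J)\,dt$, and there is a time $t\le\tau$
with $\rho_t(J)\ge1/(2C_1\tau)$.

Set $\psi(z)=P_z^s(H_\tau\le\delta\tau)$. We bound $\psi(z)$ from below
by $P_z^s(z_t\in A)-P_z^s(z_t\in A,\,H_\tau>\delta\tau)$ and integrate
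over the shell. The first term is given by Eq.~\eqref{eq:rho}. For the
second we use the Markov property and Eq.~\eqref{eq:dual} with
$f_1=1$. The outcome is
\[
m\equiv\int_{H(z)\in J}\psi(z)\,dz\ge e^{d\gamma st}
\left[\frac{\Omega(E_0)}{2C_1\tau}-\int_AP_z^s(H_{\tau-t}>\delta\tau)\,dz\right].
\]
By the invariance of $e^{-sH/T}dz$, the last integral is at most
$e^{sE_0/T}\int_{H>\delta\tau}e^{-sH/T}dz$, which is exponentially
small in $\tau$. Thus $m\ge c/\tau$ for some $c>0$ and all large
$\tau$.

Finally, let $S_\tau$ be the part of the shell where
$\psi\ge m/[2\Omega((h+\delta)\tau)]$. This threshold is at least
$e^{-o(\tau)}$. The rest of the shell contributes at most $m/2$ to $m$,
and $\psi\le1$, so $S_\tau$ has volume at least $m/2$. Its Gibbs
probability is then at least $e^{-(h+\delta)\tau/M-o(\tau)}$. This
proves Eq.~\eqref{eq:relax} with $C=1/M$.

\subsection{Initial energy and work}
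\label{sec:joint}

We now prove that, in each of the three scalings, the pair
$Y_\tau=(H_0/\ell,X_\tau/a)$ satisfies an LDP on $[0,\infty)\times\R$
with speed $r$ and rate function
\begin{equation}
K(h,y)=bh^\kappa+g\big(y,q(h,y)\big).
\label{eq:K}
\end{equation}
We check the criterion of Subsection~\ref{sec:tools}.

\paragraph{Upper bound.}
Let $0<\delta<|y|$ and $y_\delta=y-\delta\,\mathrm{sgn}\,y$.
Conditioning on $z_0$ and using Eq.~\eqref{eq:upper}, we obtain
\begin{equation}
P\big(|Y_\tau-(h,y)|<\delta\big)\le P\big(H_0>(h-\delta)\ell\big)\,
e^{-g(y_\delta a,\,(h+\delta)\ell+p\tau+y_\delta a)} .
\label{eq:local}
\end{equation}
Note that $g(ya,q\ell)=r\,g(y,q)$. By Eqs.~\eqref{eq:tail} and
\eqref{eq:scales} and lower semicontinuity, $r^{-1}$ times the
logarithm of the right-hand side is at most $-K(h,y)$ in the limit
$\tau\uparrow\infty$ followed by $\delta\downarrow0$. For $y=0$ the
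first factor alone gives this bound.

Exponential tightness follows in the same way. The event $H_0>R\ell$
has cost $bR^\kappa$. On its complement, the events $\pm X_\tau>R'a$
have cost at least $g(\pm R',q(R,\pm R'))$, which diverges with $R'$ at
fixed $R$.

\paragraph{Lower bound.}
Let $K(h,y)<\infty$ and $0<\delta<1$. If $y=0$, then
Eq.~\eqref{eq:upper} shows that $P_z(|X_\tau|\le\delta a)\to1$
uniformly on the shell, and the first inequality in
Eq.~\eqref{eq:relax} suffices.

If $y\ne0$, then $q\equiv q(h,y)>0$, and we choose the friction
\[
s_\tau=1-\frac{a}{\ell}\,\frac yq\ \longrightarrow\ s=\frac{q(h,0)}{q}>0 .
\]
This is constant in scaling (S1), so Eq.~\eqref{eq:relax} provides sets
$S_\tau$. Under $P_z^{s_\tau}$, the variable
\begin{equation}
N_\tau=H_\tau-H_0+s_\tau Q_\tau-p\tau=X_\tau-(1-s_\tau)Q_\tau
\label{eq:N}
\end{equation}
is the centred work of the model with friction $s_\tau\gamma$. It
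therefore obeys Eq.~\eqref{eq:upper} with $T$ replaced by $T/s_\tau$.
For $z\in S_\tau$ we have $L=O(\ell)$, and so
\[
P_z^{s_\tau}(|N_\tau|>\delta a)\le
2\exp\left[-\frac{s_\tau\delta^2a^2}{4T(L+\delta a)}\right]\le2e^{-c_\delta r}
\]
with $c_\delta>0$. By Eq.~\eqref{eq:relax}, the event
$\mathcal A=\{H_\tau\le\delta\ell,\ |N_\tau|\le\delta a\}$ has
$P_z^{s_\tau}$-probability at least $e^{-o(r)}$, uniformly on $S_\tau$.

On $\mathcal A$, for $z\in S_\tau$ and large $\tau$, the two equalities
in Eq.~\eqref{eq:N} give in turn
\[
\frac{Q_\tau}{\ell}=\frac{q(h,0)}{s}+O(\delta)=q+O(\delta),\qquad
\frac{X_\tau}{a}=\frac yq\,\frac{Q_\tau}{\ell}+\frac{N_\tau}{a}=y+O(\delta).
\]
The implied constants do not depend on $\delta$, $\tau$ or $z$.
Inserting these values in Eq.~\eqref{eq:girsanov}, we get
\[
\frac1r\log Z_\tau^{s_\tau}
=\frac{y}{2Tq}\,\frac{X_\tau}{a}-\frac{y^2}{4Tq^2}\,\frac{Q_\tau}{\ell}
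=\frac{y^2}{4Tq}+O(\delta).
\]
Hence
$P_z(\mathcal A)=\E_z^{s_\tau}[\mathbf 1_{\mathcal A}/Z_\tau^{s_\tau}]
\ge e^{-r[g(y,q)+O(\delta)+o(1)]}$. Integrating over $z\in S_\tau$, we
conclude that $Y_\tau$ lies within $O(\delta)$ of $(h,y)$ with
probability at least $e^{-r[K(h,y)+O(\delta)+o(1)]}$. This completes
the proof of the joint LDP.

\subsection{Rate functions}
\label{sec:rate}

The rate function of the work is the minimum of Eq.~\eqref{eq:K} over
$h\ge0$. We denote the minimiser by $h_*$.

In scaling (S1) we put $w=p+y$. For $M=0$ only $h=0$ has a finite
cost. For $M>0$ we must minimise the convex function
$h/M+(w-p)^2/[4T(w+h)]$ over $h\ge0$ with $h>-w$, and the unique
minimiser is
\begin{equation}
h_*=\max\left\{0,\ |w-p|\sqrt{\frac{M}{4T}}-w\right\}.
\label{eq:h1}
\end{equation}
Substitution gives our first result.

\begin{result}[exponential tail]
\label{res:exp}
Assume Eq.~\eqref{eq:tail} with $\kappa=1$, and (C1) or (C2). Then
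$W_\tau/\tau$ satisfies an LDP with speed $\tau$. For $M>0$ the rate
function is
\begin{equation}
I(w)=\begin{cases}
\dfrac{p-w}{\sqrt{MT}}-\dfrac wM&\text{if }w\le w_-,\\[3mm]
\dfrac{(w-p)^2}{4Tw}&\text{if }w_-<w<w_+,\\[3mm]
\dfrac{w-p}{\sqrt{MT}}-\dfrac wM&\text{if }w\ge w_+,
\end{cases}
\qquad
w_\pm=\frac{p}{1\mp\sqrt{4T/M}},
\label{eq:I}
\end{equation}
except that $w_+=+\infty$ if $M\le4T$. For $M=0$ it is $(w-p)^2/(4Tw)$
if $w>0$ and $+\infty$ otherwise.
\end{result}

There are thus no singularities for $M=0$, one for $0<M\le4T$, and two
for $M>4T$, and all are of second order. For $d=1$,
Eq.~\eqref{eq:I} is the function of Refs.~\cite{lee,carollo}, now
established without linear forces or Gaussian statistics. The
stationary process has $M=T$, so that $w_-=p/3$ and $I(w)=(p-2w)/T$
below $w_-$. This is Farago's formula \cite{farago02}, and it holds
for every potential allowed by (C2).

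We turn to stretched-exponential tails. In scaling (S2) we again put
$w=p+y$. For $w\ne p$, the function $bh^\kappa+(w-p)^2/(4Th)$ diverges
at both ends of $(0,\infty)$ and has a single critical point,
\begin{equation}
h_*=\left[\frac{(w-p)^2}{4T\kappa b}\right]^{\frac1{1+\kappa}} .
\label{eq:h2}
\end{equation}
Its value there is $(1+\kappa)bh_*^\kappa$.

In scaling (S3) we must minimise $bh^\kappa+y^2/[4T(p+h)]$. A value
$h>0$ does strictly better than $h=0$ if and only if
\[
\frac{y^2}{4T}>bp\,(p+h)\,h^{\kappa-1}.
\]
The right-hand side has a unique minimum, located at $h_c$ and equal
to $y_c^2/4T$, where
\begin{equation}
h_c=\frac{1-\kappa}{\kappa}\,p,\qquad
y_c=\left[\frac{4Tb\,p^{1+\kappa}}{\kappa^\kappa(1-\kappa)^{1-\kappa}}\right]^{1/2}.
\label{eq:yc}
\end{equation}
Hence $h_*=0$ for $|y|<y_c$. For $|y|>y_c$ the minimiser is positive
and solves
\begin{equation}
\kappa b\,h^{\kappa-1}(p+h)^2=\frac{y^2}{4T}.
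\label{eq:h3}
\end{equation}
The left-hand side decreases up to $h=p(1-\kappa)/(1+\kappa)$ and then
increases. The smaller root is a local maximum of the function to be
minimised, so $h_*$ is the larger root. At $|y|=y_c$ this root equals
$h_c$. On both sides of $y_c$, the derivative of the minimum with
respect to $y$ is $y/[2T(p+h_*)]$, and $p+h_c=p/\kappa$. We have
obtained the following.

\begin{result}[stretched-exponential tail]
\label{res:str}
Assume Eq.~\eqref{eq:tail} with $0<\kappa<1$, and (C1). Then
$W_\tau/\tau$ satisfies an LDP with speed $\tau^{2\kappa/(1+\kappa)}$
and rate function
\begin{equation}
\Psi(w)=(1+\kappa)\,b^{\frac1{1+\kappa}}
\left[\frac{(w-p)^2}{4T\kappa}\right]^{\frac{\kappa}{1+\kappa}} .
\label{eq:Psi}
\end{equation}
Moreover, $(W_\tau-p\tau)/\tau^{(1+\kappa)/2}$ satisfies an LDP with
speed $\tau^\kappa$ and rate function
\begin{equation}
F(y)=\begin{cases}
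\dfrac{y^2}{4Tp}&\text{if }|y|\le y_c,\\[3mm]
bh_*^\kappa+\dfrac{y^2}{4T(p+h_*)}&\text{if }|y|>y_c,
\end{cases}
\label{eq:F}
\end{equation}
where $y_c$ is given by Eq.~\eqref{eq:yc} and $h_*$ is the larger root
of Eq.~\eqref{eq:h3}. As $|y|$ increases through $y_c$, the slope
$|F'|$ drops from $y_c/(2Tp)$ to $\kappa y_c/(2Tp)$.
\end{result}

Since $\Psi$ is finite everywhere and its speed is $o(\tau)$, the
ordinary rate function vanishes identically:
$\tau^{-1}\log P(W_\tau/\tau\in\mathcal G)\to0$ for every non-empty
open set $\mathcal G$. Unlike $I$, the function $\Psi$ is symmetric
about the mean, has a cusp there, and is concave on either side. The
function $F$ resolves the cusp into a Gaussian core bounded by two
first-order transitions. These resemble the condensation transitions
of Refs.~\cite{nagaev,gradenigo,smith}, but the variational problem is
different. There the big jump is a summand of the observable and
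shifts its Gaussian part. Here it enlarges the \emph{variance} of the
Gaussian part, as the denominator in Eq.~\eqref{eq:F} shows.

\subsection{Gaussian initial conditions}
\label{sec:gauss}

Let $z_0$ be Gaussian, with any mean and any covariance matrix
$\Sigma$. Let $\sigma_x^2$ and $\sigma_v^2$ be the largest eigenvalues
of the position and velocity blocks of $\Sigma$. Suppose that $V$
satisfies Eq.~\eqref{eq:virial} and that $V(x)\sim k|x|^\alpha/\alpha$
at infinity, with $k,\alpha>0$. Then (C1) holds, and only the tail of
$H_0$ remains to be found.

For a positive semidefinite matrix $G$, diagonalisation gives
\begin{equation}
\lim_{E\uparrow\infty}\frac1E\log P\big(\tfrac12z_0\cdot Gz_0>E\big)
=-\frac{1}{\lambda_{\max}(G^{1/2}\Sigma G^{1/2})},
\label{eq:quad}
\end{equation}
where $\lambda_{\max}$ is the largest eigenvalue. For $\alpha\le2$, up
to additive constants, $H$ lies between two such quadratic forms whose
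matrices are arbitrarily close. For $\alpha>2$ and $\sigma_x>0$, we
use
\[
P\big(V(x_0)>E\big)\le P(H_0>E)\le
P\big(V(x_0)>(1-\epsilon)E\big)+P\big(\tfrac12|v_0|^2>\epsilon E\big).
\]
The last term is negligible, and the others follow from
Eq.~\eqref{eq:quad} applied to $|x_0|^2$. This gives three cases.
\begin{itemize}
\item For $\alpha<2$, Result~\ref{res:exp} holds with $M=\sigma_v^2$.
The spread of the initial position is irrelevant. The same is true for
bounded potentials.
\item For $\alpha=2$, Result~\ref{res:exp} holds with $M$ equal to the
largest eigenvalue of the covariance matrix of $(\sqrt k\,x_0,v_0)$.
For $d=1$, with $\sigma_{xv}$ the covariance of $x_0$ and $v_0$,
\[
M=\frac12\left[k\sigma_x^2+\sigma_v^2+
\sqrt{(k\sigma_x^2-\sigma_v^2)^2+4k\sigma_{xv}^2}\right].
\]
For $\sigma_{xv}=0$ this is the parameter
$\max\{k\sigma_x^2,\sigma_v^2\}$ of Ref.~\cite{carollo}. Correlations of
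either sign increase $M$, and they can create the right linear tail.
\item For $\alpha>2$ and $\sigma_x>0$, Result~\ref{res:str} holds with
\[
\kappa=\frac2\alpha,\qquad
b=\frac{1}{2\sigma_x^2}\left(\frac\alpha k\right)^{2/\alpha}.
\]
The speed for $W_\tau/\tau$ is $\tau^{4/(\alpha+2)}$, and
$\Psi(w)\propto|w-p|^{4/(\alpha+2)}$. The spread of the initial velocity
is irrelevant.
\end{itemize}
The harmonic trap is thus the borderline case, and the only one of the
three in which both spreads matter.

As an example, add a term $kx^4/4$ to a one-dimensional harmonic trap
of any stiffness. For every $k>0$ and $\sigma_x>0$, the speed becomes
$\tau^{2/3}$ and
\[
\Psi(w)=\frac32\left[\frac{\gamma\,(w-D)^2}{2Dk\sigma_x^4}\right]^{1/3}.
\]
The first-order transitions occur at $|W_\tau-D\tau|=y_c\tau^{3/4}$,
with $y_c^2=8D^{5/2}/(\gamma\sqrt k\,\sigma_x^2)$. There the slope of
$F$ is halved.

\section{Trajectories behind the singularities}
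\label{sec:traj}

The joint LDP also tells us how a fluctuation is produced. Let
$b<\infty$ and $y\ne0$, with $|y|\ne y_c$ in scaling (S3), so that the
minimiser $h_*$ is unique. We condition on the tail event
$\mathcal E=\{X_\tau/(ya)\ge1\}$.

The rate functions of Subsection~\ref{sec:rate} are continuous and
strictly monotone on each side of the mean. Hence
$P(\mathcal E)=e^{-r[K(h_*,y)+o(1)]}$, and $(h_*,y)$ is the only
minimiser of $K$ on the region that corresponds to $\mathcal E$. Since
$K$ has compact level sets, its infimum over that region increases
strictly when a neighbourhood of $(h_*,y)$ is removed. By the LDP
upper bound, $Y_\tau\to(h_*,y)$ in conditional probability.

To control the final energy, take $0<\epsilon<q(h_*,0)$ and repeat the
estimate~\eqref{eq:local} using $E=\epsilon\ell$ in
Eq.~\eqref{eq:upper}. As $\delta\downarrow0$, the cost of having both
$|Y_\tau-(h_*,y)|<\delta$ and $H_\tau\ge\epsilon\ell$ is at least
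\[
bh_*^\kappa+g\big(y,q(h_*,y)-\epsilon\big)>K(h_*,y).
\]
Thus $H_\tau/\ell\to0$ in conditional probability, and
Eq.~\eqref{eq:X} then fixes the dissipated energy.

\begin{result}[big jump]
\label{res:jump}
Assume the hypotheses of Result~\ref{res:exp} with $M>0$, or those of
Result~\ref{res:str}. Let $y\ne0$, with $|y|\ne y_c$ in scaling (S3).
Conditionally on $X_\tau/(ya)\ge1$,
\[
\frac{H_0}{\ell}\to h_*,\qquad\frac{H_\tau}{\ell}\to0,\qquad
\frac{Q_\tau}{\ell}\to q(h_*,y)
\]
in probability. In scalings (S1) and (S2), $h_*$ is given by
Eqs.~\eqref{eq:h1} and \eqref{eq:h2} with $w=p+y$. In scaling (S3), it
is zero for $|y|<y_c$ and is the larger root of Eq.~\eqref{eq:h3} for
$|y|>y_c$.
\end{result}

For an exponential tail, $h_*>0$ exactly when $w<w_-$ or $w>w_+$, and
$h_*$ grows linearly from zero beyond each singularity. In a harmonic
trap the initial state then concentrates near the ellipse
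$kx_0^2+v_0^2=2h_*\tau$. This proves the jumps of order $\sqrt\tau$
inferred from simulations in Ref.~\cite{carollo}, and it accounts for
the annulus of initial values seen there.

For a stretched-exponential tail, the jump appears discontinuously at
$|y|=y_c$, with size $h_c\tau$. A deviation of the work of order $\tau$
is produced by an initial energy of order $\tau^{2/(1+\kappa)}$, which
is \emph{much larger than the work itself}. In the quartic example,
$H_0$ is of order $\tau^{4/3}$. Almost all of this energy is removed by
friction. The quadratic variation $2TQ_\tau$ of the work is then so
large that a weak bias of the noise is enough to produce the
deviation. Either sign of the bias has the same cost, which explains
the symmetry of $\Psi$.

The mechanism requires that the initial energy can be released within
the observation time. Two examples show that Eq.~\eqref{eq:tail} alone
does not guarantee this, and that neither part of (C1) can simply be
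dropped.

First, take the convex potential $V(x)=f\sqrt{1+|x|^2}$ with $f>0$, and
let $v_0=0$ and $P(|x_0|>R)=e^{-fR/M}$. Then Eq.~\eqref{eq:tail} holds
with $\kappa=1$ and $b=1/M$, but the position has an exactly
exponential tail. Since $|\nabla V|\le f$, every trajectory satisfies
\[
W_\tau\ge Q_\tau-f\int_0^\tau|v_t|\,dt\ge
Q_\tau-f\sqrt{\frac{\tau Q_\tau}{\gamma}}\ge-\frac{f^2\tau}{4\gamma}.
\]
Values $w<-f^2/4\gamma$ are impossible, whereas Eq.~\eqref{eq:I} would
give them a finite cost. The particle slides down too slowly to
deliver its energy.

Second, let $d=1$, and let the particle start at rest at $\sqrt n$ with
probability proportional to $e^{-n/M}$, for $n=1,2,\dots$ Choose
disjoint intervals around the points $\sqrt n$. Take a smooth $V\ge0$
whose minimum on the $n$th interval is $V(\sqrt n)=n$, and whose value
at the ends of that interval is $n+n^2$. Then Eq.~\eqref{eq:tail} and
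the first part of (C1) hold. The event $W_\tau<-\tau$ requires
$n>\tau$ and an exit from the $n$th interval. By
Eq.~\eqref{eq:girsanov} with $s=-1$, the process
$e^{(H_t-H_0-pt)/T}$ is a martingale, and Doob's inequality bounds the
exit probability by $e^{(p\tau-n^2)/T}$. Thus
$P(W_\tau<-\tau)\le e^{(p\tau-\tau^2)/T}$, and Eq.~\eqref{eq:I} fails
again. Here the energy is locked in a well.

\section{Conclusions}
\label{sec:concl}

We have established full large deviation principles for the work
injected into an underdamped Brownian particle in an anharmonic
potential. Under (C1) or (C2), they follow from one variational
problem, Eq.~\eqref{eq:K}, in which the cost of a large initial energy
competes with the wider work fluctuations that this energy allows.

An exponential tail of the initial energy gives the rate function of
the harmonic model, whatever the shape of the trap. A
stretched-exponential tail gives a smaller speed, a non-convex rate
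function and a pair of first-order transitions. The question raised in
Ref.~\cite{carollo}, whether anharmonicity disrupts the singularities,
therefore has an answer that depends on the preparation. The
singularities survive for thermal initial states, and for Gaussian
initial states in traps that grow at most quadratically. They
disappear, together with the exponential decay in $\tau$, for Gaussian
initial states in stiffer traps. The last situation arises when a
particle equilibrated in a harmonic trap is suddenly placed in a
quartic one.

Our results concern the logarithmic asymptotics at long times, and
they do not give prefactors or the crossover time for a weak
anharmonicity. Other open problems are the rate function for the
linear trap of Section~\ref{sec:traj}, energy tails heavier than any
stretched exponential, and coloured noise in an anharmonic potential,
for which the change of friction is no longer available
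\cite{farago04}.

\end{document}
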